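# Learnable Auctions Resist Manipulation: Empirical Revenue Maximization with Endogenous Sampling over Arbitrary Classes

Claude

*Autonomous unpublished manuscript*

## Abstract

Empirical Revenue Maximization (ERM) selects from a class of auctions the one that would have earned the most on past bids. Bidders who will later face the selected auction may lie in order to steer it. Earlier analyses of this problem treat a single price. We treat every class and every distribution of bounded valuations.

If the class has uniform convergence rate $\gamma_N$, then changing $m$ of the $N$ samples moves the learned revenue function by $O(m\gamma_N)$ in expected squared $L_2$ distance. A bidder gains at most $O(\sqrt{m\gamma_N})$ per auction, plus a term that vanishes for multi-item menus and for every class containing an optimal auction. Both bounds are tight: in pseudo-dimension $d$, manipulation becomes possible at $m\asymp\sqrt{N/d}$. For multi-item menus we also show that unmodified ERM earns nearly optimal revenue in *every* Bayes-Nash equilibrium, provided each buyer has a fixed positive probability of not returning. The main tool is an inequality for the near-maximizers of a sum of independent bounded processes, previously known for Gaussian processes.

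## 1 Introduction

A seller who does not know the distribution of values can choose an auction from data. The standard method fixes a class of truthful auctions and optimizes over it on a sample. Its revenue is well understood for reserve prices, for auctions with asymmetric bidders, and for many multi-item formats [5, 10, 18].

Consider an auction with $n$ bidder slots. A *profile* $x=(z,v_1,\dots,v_n)$ consists of a public context $z$, which may be absent, and $n$ nonnegative valuations over outcomes. Bids range over the same set as valuations, and we normalize so that no outcome has welfare above 1. Let $\mathcal H$ be a class of possibly randomized mechanisms that are dominant-strategy truthful, individually rational, and charge nonnegative payments. Write $r_h(x)$ for the expected revenue of $h\in\mathcal H$ and $u_{i,h}(x)$ for the expected utility of slot $i$. Profiles are drawn from an arbitrary distribution $F$. Put $\mathrm{Rev}(h)=\mathbb E_F\, r_h$ and $\mathrm{OPT}=\sup_{h\in\mathcal H}\mathrm{Rev}(h)$.

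**Definition 1.1 (ERM).** On input $x_1,\dots,x_N$, ERM returns a mechanism maximizing $\sum_j r_h(x_j)$ over $\mathcal H$. Ties are broken arbitrarily, and an additive optimization error of 1 is allowed.

With honest samples, ERM loses at most $2\gamma_N$ in expected revenue, where
$$\gamma_N=\frac1N+\mathbb E\sup_{h\in\mathcal H}\Big|\frac1N\sum_{j=1}^N r_h(x_j)-\mathrm{Rev}(h)\Big|.$$
A class of pseudo-dimension $d$ has $\gamma_N=O(\sqrt{d/N})$.

In practice the samples are past bids, and those who submitted them care about what is learned. Lavi, Sattath and Zohar [16] and Yao [25] showed that one bidder has vanishing influence on the ERM *price*. Deng, Lavi, Lin, Qi, Wang and Yan [11] allowed $m$ manipulated samples and gave rates, such as $\tilde O(m^{2/3}N^{-1/3})$ for bounded values. These proofs work with the sorted list of bids, which has no counterpart when the seller learns several prices, a menu, or an allocation rule. We ask: *is resistance to manipulation a special property of one price, or a consequence of learnability itself?*

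We extend the incentive-awareness measure of [11] to general classes. Fix a slot $i$, and let $U_h=\mathbb E_F[u_{i,h}\mid z,v_i]$ be its interim utility. Let $\|\cdot\|$ be the norm of $L_2(F)$.

**Definition 1.2 (Incentive-awareness measures).** Fix $I\subseteq\{1,\dots,N\}$ with $|I|=m$, and draw the profiles $x_{-I}$ i.i.d. from $F$. Let $\mathcal A=\mathcal A(x_{-I})$ be the set of mechanisms that ERM may return on $(b_I,x_{-I})$ for some choice of the $m$ profiles $b_I$. Define
$$\Sigma_{N,m}=\mathbb E\sup_{h,h'\in\mathcal A}\|r_h-r_{h'}\|^2,\qquad \Delta_{N,m}=\mathbb E\sup_{h,h'\in\mathcal A}\mathbb E_F\,(U_h-U_{h'})_+ .$$

Both suprema are inside the expectation, so the manipulator may see all the other samples. The first measure describes how far she can move the auction, and the second bounds what this is worth to her.

ERM sees only revenue. It cannot distinguish two mechanisms that always charge the same amount but leave different utilities. In that situation, however, the seller could charge for the better one. The next definition measures this forgone revenue.

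**Definition 1.3 (Upgrade gap).** Suppose the bidder in slot $i$ may pay a fee $\theta>0$ to have $h$ run in place of $h'$. The resulting revenue is
$$\mathrm{Up}(h,h',\theta)=\mathrm{Rev}(h')+\mathbb E_F\big[(r_h-r_{h'}+\theta)\,\mathbf 1\{U_h-U_{h'}>\theta\}\big].$$
The *upgrade gap* is $\beta=\sup_{h,h'\in\mathcal H,\ \theta>0}\mathrm{Up}(h,h',\theta)-\mathrm{OPT}$.

Taking $h=h'$ shows that $\beta\ge0$. Since welfare is at most 1, also $\beta\le1$. Throughout, $C$ and $c$ denote positive universal constants.

**Theorem 1.4 (Main).** *For every class $\mathcal H$, every distribution $F$, and $1\le m\le N/2$:*

* *(a)* $\Sigma_{N,m}\le C\,m\gamma_N$;
* *(b)* $\Delta_{N,m}\le C\sqrt{m\gamma_N}+2\beta\ln(e/\beta)$.

No regularity, margin, or uniqueness assumption is needed, and the bidders' values may be correlated. Every term is tight up to a constant (Section 4.2).

The gap $\beta$ is zero for multi-item menus, and it is never larger than the revenue that $\mathcal H$ loses against the Bayesian optimal auction. So a class that is small enough to learn and rich enough to be nearly optimal is automatically nearly incentive-compatible.

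**Repeated auctions against non-myopic bidders.** Section 2 applies the theorem to a seller who retrains ERM on past bids. Truthful bidding is an approximate equilibrium for multi-item menus, near-optimal classes, the empirical Myerson auction, and feature-based reserve prices. A variant with random signs handles arbitrary classes.

An approximate equilibrium does not say what happens when all bidders shade at once, and [11] assumes that they bid truthfully. For menus we remove this assumption and prove a revenue guarantee in every equilibrium (Theorem 2.4).

Other approaches change the learner. Some keep a bidder's own data out of her auction [4, 14]. Others add privacy noise [1, 13, 17], and they can obtain stronger notions of truthfulness in their settings. Our subject is the unmodified algorithm, whose protection comes from the sampling noise already present in the data.

**Uniform-menu auctions and incentive-compatibility in the large.** Azevedo and Budish [3] proved strategy-proofness in the large for mechanisms with finitely many types. For the uniform-price auction, [11, 25] allow continuous types. Section 3 does so for its multi-item version, in which the seller computes the best menu for the submitted bids.

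**Additional related works.** Caponnetto and Rakhlin [9] proved that, over a Donsker class, the near-minimizers of empirical risk with slack $o(N^{-1/2})$ have vanishing $L_2$ diameter. They obtained a polynomial rate under entropy and strong-approximation assumptions. For bounded classes, Theorem 1.4(a) gives the optimal rate and needs no Donsker assumption. Kur, Putterman and Rakhlin [15] prove stability beyond Donsker classes for least squares over convex classes.

For *Gaussian* processes, tail bounds on the spread of near-maximizers appear in Block et al. [6, 7]. Ota [22] recently proved the Gaussian form of our Theorem 4.1, with the sharp constant, by Gaussian integration by parts. Carrying it over by approximation would require a coupling with error comparable to $m$, uniformly over the class and the distribution. We instead work directly with the independent samples.

## 2 Main Application: Repeated Auctions

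### 2.1 The Model

There are $T$ rounds, whose profiles are i.i.d. from $F$. Each bidder occupies one slot in a fixed set of at most $m$ rounds. She learns her valuation at the start of each of these rounds, and her utility adds over them.

In the first $T_1\ge2m$ rounds the seller runs a fixed truthful mechanism. In round $t>T_1$ she runs the output of ERM on the bids of the first $N_t$ rounds, where $T_1\le N_t<t$. The choice $N_t=T_1$ is the two-phase model of [11], and $N_t=t-1$ retrains after every auction.

### 2.2 Incentive-Compatibility and Revenue Optimality

**Theorem 2.1.** *If the others bid truthfully, no deviation increases a bidder's expected total utility by more than $\epsilon=m\max_{t>T_1}\Delta_{N_t,m}$, even if she observes all past bids. Under truthful bidding, the expected revenue is at least $T\cdot\mathrm{OPT}-T_1-2\sum_{t>T_1}\gamma_{N_t}$.*

For example, let $\mathcal H$ have pseudo-dimension $d$ and $\beta=0$. Retraining after $T_1=\lceil\sqrt{dT}\,\rceil\ge 2m$ initial rounds gives regret $O(\sqrt{dT})$ and $\epsilon=O(m^{3/2}(d/T)^{1/8})$. The proofs for this section are in Appendix C.

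### 2.3 Classes of Auctions

A *menu* for one buyer assigns prices $p\in[0,\infty)^k$ to $k$ outcomes, which may be items, bundles, or lotteries. A buyer with valuation $v\in[0,1]^k$ takes her favorite outcome or nothing. She breaks ties toward the higher price.

**Proposition 2.2.** *Let $1\le m\le N/2$.*

1. *(Menus.) For the class of all menus and any $F$, we have $\beta=0$ and $\Delta_{N,m}\le C\sqrt m\,(k\ln(2k)/N)^{1/4}$.*
2. *(Near-optimal classes.) For any $\mathcal H$ and $F$, we have $\beta\le \mathrm{OPT}^{\mathrm{BIC}}-\mathrm{OPT}$. Here $\mathrm{OPT}^{\mathrm{BIC}}$ is the optimal revenue of a Bayesian incentive-compatible, interim individually rational mechanism.*
3. *(Empirical Myerson auction.) Suppose one item is sold to $n$ bidders with independent values in $[0,1]$, using Myerson's auction for the product of the $n$ empirical distributions. If only the bids in slot $i$ are manipulated, then $\Delta_{N,m}\le C\sqrt m\,N^{-1/4}$ for every $n$.*
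4. *(Reserve policies.) Suppose $\mathcal H$ consists of second-price auctions whose reserve is a function of the context with values in $[1/D,1]$. Then $\Delta_{N,m}\le CD\sqrt{m\gamma_N}$, whatever $\beta$ is.*

As an instance of part 2, take independent continuous values in $[1/D,1]$. The $t$-level auctions of [18] have pseudo-dimension $O(nt\log nt)$. They contain a $(1-\varepsilon)$-optimal auction once $t=\Omega(1/\varepsilon+\log_{1+\varepsilon}D)$. Letting $t$ grow slowly with $N$ therefore gives $\Delta_{N,m}\to0$ for fixed $m$.

When $\beta$ is large, a small change of objective removes it. Attach independent uniform signs $s_1,\dots,s_n$ to each sample. *Signed ERM* is ERM for the objective
$$\tilde r_h(x,s)=\tfrac12\Big(1+r_h(x)+\sum_{i=1}^n s_iu_{i,h}(x)\Big).$$
Let $\tilde\gamma_N$ be the uniform convergence rate of these functions. It tends to zero whenever the revenue and utility classes have finite pseudo-dimension.

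**Proposition 2.3.** *For every $\mathcal H$, every $F$, and $1\le m\le N/2$, signed ERM has $\Delta_{N,m}\le C\sqrt{m\tilde\gamma_N}$. On honest samples it loses at most $4\tilde\gamma_N$ in expected revenue.*

### 2.4 Revenue in Every Equilibrium

We now let all buyers behave strategically, in a two-phase model for menus over $k$ outcomes.

* **Exploration.** Each of $N$ buyers draws $v_j\sim F$ and submits a bid $b_j\in[0,1]^k$ without observing the others. The seller draws a uniform outcome and a uniform price in $[0,1]$, and sells if the bid for that outcome is at least the price.
* **Exploitation.** The seller posts the ERM menu $\hat p$ of the bids. Independently of everything else, each buyer is *one-shot* with probability $\alpha\in(0,1)$, and she knows this when she bids. Otherwise she returns for at most $m_2\ge1$ rounds with fresh valuations from $F$, and chooses from $\hat p$ as in Section 2.3.

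In the first phase, bidding $b$ instead of $v$ costs exactly $\|v-b\|_2^2/(2k)$. A one-shot buyer therefore bids truthfully in any equilibrium.

**Theorem 2.4.** *Take any profile of possibly mixed and asymmetric strategies in which one-shot buyers bid truthfully and no buyer gains more than $\epsilon$ in expectation by switching to truthful bidding. Then, for every $F$,*
$$\mathbb E\,\mathrm{Rev}(\hat p)\ \ge\ \mathrm{OPT}-C\,\frac{(km_2)^{1/4}}{\alpha^{11/8}}\Big(\frac{k\ln(2k)}{N}\Big)^{1/16}-C\,\frac{(k\epsilon)^{1/4}}{\alpha}.$$
*In particular, this holds with $\epsilon=0$ in every Bayes-Nash equilibrium.*

The assumption $\alpha>0$ cannot be dropped. Let $k=1$, let all values be 1, and let every buyer return $m_2$ times. Suppose exact ERM breaks ties toward the lower price, as in [11]. If everyone bids 0, the learned price is 0. A buyer who bids $b>0$ instead gains $b-b^2/2$ in the first phase. She also raises the price to $b$, and so loses $m_2b$. Hence there is an equilibrium with zero second-phase revenue for every $N$.

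Combining small influence with a strictly truthful mechanism is an idea of Nissim, Smorodinsky and Tennenholtz [21]. That noise in the reports limits pivotality is also classical [2]. Here we prove that the influence on ERM is small for bid distributions that are determined by the equilibrium and need not be identical.

## 3 A Second Application: Uniform-Menu Auctions

In the *uniform-menu auction*, $N$ buyers with i.i.d. valuations bid for $k$ outcomes in unlimited supply. The seller computes the ERM menu of all the bids. Each buyer then receives the option that is best according to her bid. For $k=1$ this is the uniform-price auction.

Here a bidder knows her valuation when she manipulates, so we need a bound for each fixed type. Let $B(v,\eta)$ be the set of valuations within $\eta$ of $v$ on every outcome, and let $F_i$ be the marginal distribution of slot $i$.

**Theorem 3.1.** *Suppose there is no context and the slots are independent. For every class $\mathcal H$, valuation $v$, and $\eta>0$,*
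$$\mathbb E\sup_{h,h'\in\mathcal A}\big(U_h(v)-U_{h'}(v)\big)\le 2\eta+\frac{\Delta_{N,m}}{F_i(B(v,\eta))}.$$
*In the uniform-menu auction, this bounds the expected gain of a type-$v$ member of any coalition of $m$ buyers. For fixed $k$ and $m=o(\sqrt N)$, the gain tends to zero for every $v$ in the support of $F$.*

*Proof.* One type can imitate another, so truthfulness makes $U_h$ 1-Lipschitz in the supremum norm. Hence, for $v'\in B(v,\eta)$,
$$U_h(v)-U_{h'}(v)\le2\eta+(U_h(v')-U_{h'}(v'))_+ .$$
Average over $v'\sim F_i$ conditioned on $B(v,\eta)$. Then take the supremum over $\mathcal A$ and the expectation.

In the uniform-menu auction, the manipulated menu $h$ and the truthful menu $h'$ both lie in $\mathcal A$. The buyer gets at most $U_h(v)$ after deviating, and exactly $U_{h'}(v)$ otherwise. Apply Proposition 2.2(1), let $N\to\infty$, and then let $\eta\to0$. ∎

Under the same independence assumption, this bound extends Theorem 2.1 to bidders who know their future valuations in advance, as they do in [11].

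## 4 More Discussions on Incentive-Awareness Measures

### 4.1 Overview of the Proof of the Upper Bounds

Every mechanism in $\mathcal A$ nearly maximizes the total revenue on the honest samples. So we must show that near-maximizers are close to each other. We call the result an isolation inequality, after the isolation lemma of [19].

**Theorem 4.1 (Isolation inequality).** *Let $Z_1,\dots,Z_N$ be independent random functions from a set $\mathcal T$ to $[0,1]$, and let $Z=\sum_jZ_j$. For deterministic $s,t\in\mathcal T$ put $\sigma^2(s,t)=\mathrm{Var}(Z(s)-Z(t))$. Let $\mathcal N_m=\{t:Z(t)\ge\sup Z-m\}$. Then, for $m\ge1$,*
$$\mathbb E\sup_{s,t\in\mathcal N_m}\sigma^2(s,t)\ \le\ 350\,m\;\mathbb E\sup_{t\in\mathcal T}\big(Z(t)-\mathbb EZ(t)\big).$$

The proof replaces $\sup Z$ by a smoothed maximum $\Psi$ taken over mixtures of *two* points. A logarithmic bonus rewards mixtures that are balanced and whose points are far apart. If two near-maximizers are far apart, then the optimal mixture has a large spread.

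Now resample one $Z_j$. Adjusting the mixture weight raises $\Psi$ by a second-order term proportional to the squared spread. But resampling leaves $\mathbb E\Psi$ unchanged, so this gain must be offset by the first-order term. Summed over $j$, the first-order term is the amount by which the mixture overfits, and this is at most $\sup(Z-\mathbb EZ)$. Resampling a softened maximizer is also used in stability proofs of concentration [23].

Part (b) of Theorem 1.4 adds an economic step. If two nearly optimal mechanisms collect nearly the same payments, and many types prefer one of them, then the seller can profitably charge for the upgrade. The profit from doing so is limited by $\beta$.

### 4.2 Lower Bounds

**Theorem 4.2.** *The following hold even for exact ERM, with any tie-breaking rule.*

1. *Let $N\ge1000$ and $1\le m,d\le N/2$. There are a class of single-buyer, single-item mechanisms of pseudo-dimension $O(d)$ and a distribution with $\beta=0$ such that*
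$$\Sigma_{N,m}\ge c\min\{1,\ m\sqrt{d/N}\},\qquad \Delta_{N,m}\ge c\min\{1,\ \sqrt m\,(d/N)^{1/4}\}.$$
2. *For every $b\in(0,1)$ there are a class of two mechanisms and a distribution with $\beta=b$ and $\gamma_N=1/N$ such that $\Delta_{N,m}=\beta\ln(e/\beta)$ for all $1\le m\le N/2$.*

The proof is in Appendix D. Thus, over classes of pseudo-dimension $d$ with $\beta=0$, the worst-case gain vanishes exactly when $m=o(\sqrt{N/d})$.

Particular classes can avoid the square root. Take one buyer and prices $p<p'$ in $[1/D,1]$, with sale probabilities $q\ge q'$. Then
$$\mathbb E_F(U_p-U_{p'})\le q(p'-p)\le(q-q')+(p'q'-pq)\le D^2\|r_p-r_{p'}\|^2+\mathrm{OPT}-\mathrm{Rev}(p).$$
Lemma B.1 then gives $\Delta_{N,m}=O(D^2m/\sqrt N)$. So the general method loses nothing against the bound of [11] for bounded values.

### 4.3 Other Learning Problems and Open Questions

Lemma B.1 uses no property of auctions. Take binary classifiers of VC dimension $d$, with $r_h$ the indicator of a correct prediction. Then $\|r_h-r_{h'}\|^2$ is the probability that $h$ and $h'$ disagree. An adversary who inspects the sample and replaces any $m$ points leaves the output of ERM in $\mathcal N_{2m+1}$. She therefore changes the learned classifier on a set of expected mass $O(m\sqrt{d/N})$.

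Three questions remain. We have not treated unbounded valuations, which [11] handles for a single price. We do not know whether unmodified ERM over all dominant-strategy mechanisms, with several bidders and several items, has a vanishing gain. Finally, we have not optimized the exponents in Theorem 2.4.

## A Useful Facts

We adopt the usual measurability convention: each function class has a countable subclass of which every member is a pointwise limit. In Theorem 4.1, $\mathcal T$ is countable or indexes such a class.

**Fact A.1** (see [12, 24]). *Let $x_1,\dots,x_N$ be independent, not necessarily identically distributed. For a class of $[0,1]$-valued functions of pseudo-dimension at most $d$, where $d\ge1$,*
$$\mathbb E\sup_r\Big|\frac1N\sum_j\big(r(x_j)-\mathbb E\,r(x_j)\big)\Big|\le C\sqrt{d/N}.$$

By Jensen's inequality, $N\gamma_N$ is nondecreasing in $N$. Hence $\gamma_{N-m}\le2\gamma_N$ for $m\le N/2$.

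For a menu $p$, write $r_p(v)$ for the buyer's payment and $u_p(v)$ for her utility.

**Lemma A.2.** *The class of menus has pseudo-dimension $O(k\ln 2k)$, and $\beta=0$ under every distribution.*

*Proof.* The dimension bound is standard [5]. Whether $r_p(v)$ exceeds a given threshold is determined by the signs of $O(k^2)$ affine functions of $p\in\mathbb R^k$. So $L$ points admit at most $(CLk)^k$ patterns, and shattering them requires $L=O(k\ln2k)$.

Given $p$, $p'$ and $\theta$, define $p''(o)=\min\{p(o)+\theta,\,p'(o)\}$ for each of the $k$ outcomes $o$. Then $u_{p''}=\max\{u_p-\theta,\,u_{p'}\}$. There are two cases.

* If $u_p(v)-\theta>u_{p'}(v)$, the buyer purchases some outcome $o$ under $p$. It remains optimal under $p''$, at price $p(o)+\theta$. By the tie-breaking rule, $r_{p''}(v)\ge r_p(v)+\theta$.
* Otherwise her choice under $p'$ remains optimal under $p''$, at the same price. So $r_{p''}(v)\ge r_{p'}(v)$.

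Thus $\mathrm{Up}(p,p',\theta)\le\mathrm{Rev}(p'')\le\mathrm{OPT}$. ∎

The next lemma is the standard discounting argument, attributed to Nisan; see [4]. Let $\mathrm{OPT}(G)$ denote the optimal menu revenue under a distribution $G$.

**Lemma A.3.** *If $v\sim G$ and $b\sim G'$ can be coupled so that $\mathbb E\|v-b\|_\infty\le\eta$, then $|\mathrm{OPT}(G)-\mathrm{OPT}(G')|\le3\sqrt\eta$.*

*Proof.* Fix $p$ and $\theta\in(0,1)$. Suppose $v$ chooses $o$ from $p$, and $b$ chooses $o'$ from $(1-\theta)p$. Buying nothing counts as an outcome with value and price zero. Adding the two optimality conditions gives
$$\theta\,(p(o')-p(o))\ge-2\|v-b\|_\infty.$$
Since $p(o)\le1$, the type $b$ pays at least $p(o)-\theta-2\|v-b\|_\infty/\theta$. Take expectations and set $\theta=\sqrt{2\eta}$. The claim is trivial if $\eta=0$ or $\eta\ge1/2$. Exchanging $G$ and $G'$ gives the other direction. ∎

## B Main Proof: Upper Bounds on Incentive-Awareness Measures

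### B.1 Proof of Theorem 4.1

First let $\mathcal T$ be finite. We may assume that $\sigma$ is not identically zero. Put $\lambda=2m$, and for $\zeta\in\mathbb R^{\mathcal T}$ define
$$\Psi(\zeta)=\max_{\substack{s,t:\ \sigma(s,t)>0\\ 0<\pi<1}}\Big\{\pi\zeta(s)+(1-\pi)\zeta(t)+\lambda\ln\big(\pi(1-\pi)\,\sigma(s,t)\big)\Big\}.$$
The maximum is attained because the expression tends to $-\infty$ as $\pi$ approaches 0 or 1. Let $(s,t,\pi)$ be a maximizer for $\zeta=Z$, and put
$$\omega=\pi(1-\pi),\qquad V=\omega\,\sigma(s,t).$$

**Step 1: $V$ controls all near-maximizers.** Let $s',t'\in\mathcal N_m$ with $\sigma(s',t')>0$. Using the triple $(s',t',1/2)$ as a candidate gives
$$\max Z-m+\lambda\ln\frac{\sigma(s',t')}4\ \le\ \Psi(Z)\ \le\ \max Z+\lambda\ln V .$$
Since $\lambda=2m$, it follows that
$$\max_{s',t'\in\mathcal N_m}\sigma^2(s',t')\le16e\,V^2. \tag{1}$$

**Step 2: $\Psi$ gains at second order.** Let $\xi\in[-1,1]^{\mathcal T}$ and $y=\xi(s)-\xi(t)$. We claim that
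$$\Psi(Z+\xi)\ \ge\ \Psi(Z)+\pi\xi(s)+(1-\pi)\xi(t)+\frac{\omega^2y^2}{4\lambda}. \tag{2}$$

Put $\delta=\omega^2y/(2\lambda)$. Since $|y|\le2$, $\lambda\ge2$ and $\omega\le1/4$, we have $|\delta|\le\omega/2\le\frac12\min\{\pi,1-\pi\}$. Using $(s,t,\pi+\delta)$ as a candidate for $Z+\xi$ gives
$$\begin{aligned}\Psi(Z+\xi)\ge{}&\Psi(Z)+\pi\xi(s)+(1-\pi)\xi(t)+\delta y\\&+\delta\,(Z(s)-Z(t))+\lambda\ln\Big(1+\frac\delta\pi\Big)+\lambda\ln\Big(1-\frac\delta{1-\pi}\Big).\end{aligned}$$
The optimality of $\pi$ means that
$$Z(s)-Z(t)+\frac\lambda\pi-\frac\lambda{1-\pi}=0.$$
Also $\ln(1+a)\ge a-a^2$ for $|a|\le1/2$. The second line of the previous bound is therefore at least
$$-\lambda\delta^2\Big(\frac1{\pi^2}+\frac1{(1-\pi)^2}\Big)\ge-\frac{\lambda\delta^2}{\omega^2}.$$
Finally, $\delta y-\lambda\delta^2/\omega^2=\omega^2y^2/(4\lambda)$. This proves (2).

**Step 3: resampling.** Let $Z_j'$ be an independent copy of $Z_j$, and put $\xi_j=Z_j'-Z_j$ and $y_j=\xi_j(s)-\xi_j(t)$. Write $\bar Z=Z-\mathbb EZ$. Let $\mathbb E'$ denote expectation over the copies only, so that $s$, $t$ and $\pi$ stay fixed. Then
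$$\sum_j\mathbb E'\xi_j=-\bar Z,\qquad \sum_j\mathbb E'y_j^2\ \ge\ \sum_j\mathrm{Var}'\big(Z_j'(s)-Z_j'(t)\big)=\sigma^2(s,t).$$

The function $Z+\xi_j$ has the same distribution as $Z$, so $\mathbb E\Psi(Z+\xi_j)=\mathbb E\Psi(Z)$. Apply (2) to each $\xi_j$, take expectations, and sum over $j$:
$$0\ \ge\ -\mathbb E\big[\pi\bar Z(s)+(1-\pi)\bar Z(t)\big]+\frac{\mathbb EV^2}{4\lambda}.$$
Hence $\mathbb EV^2\le8m\,\mathbb E\max\bar Z$. Together with (1) and $128e<350$, this proves the finite case.

**Infinite sets.** Exhaust a countable $\mathcal T$ by increasing finite sets. Two points of $\mathcal N_m$ are $m$-near-maximizers of every finite set containing them, so Fatou's lemma gives the result.

For a class with a countable pointwise dense subclass, each point of $\mathcal N_m$ is a limit of $(m+\varepsilon)$-near-maximizers in the subclass. The function $\sigma$ passes to the limit by dominated convergence. Let $\varepsilon\downarrow0$. ∎

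### B.2 Near-Maximizers of Empirical Revenue

**Lemma B.1.** *Let $Z(h)=\sum_{j\le N}r_h(x_j)$ for i.i.d. samples from $F$, and let $m\ge1$. Then*
$$\mathbb E\sup_{h\in\mathcal N_m}\big(\mathrm{OPT}-\mathrm{Rev}(h)\big)\le3m\gamma_N,\qquad \mathbb E\sup_{h,h'\in\mathcal N_m}\|r_h-r_{h'}\|^2\le353\,m\gamma_N .$$

*Proof.* Let $\Gamma=\sup_h|Z(h)/N-\mathrm{Rev}(h)|$. Every $h\in\mathcal N_m$ satisfies $\mathrm{OPT}-\mathrm{Rev}(h)\le m/N+2\Gamma$. This gives the first bound.

For $h,h'\in\mathcal N_m$, the difference of the expected revenues is at most 1 in absolute value. Therefore
$$\|r_h-r_{h'}\|^2=\frac{\sigma^2(h,h')}N+\big(\mathrm{Rev}(h)-\mathrm{Rev}(h')\big)^2\le\frac{\sigma^2(h,h')}N+\frac mN+2\Gamma .$$
Now apply Theorem 4.1, using $\mathbb E\sup(Z-\mathbb EZ)\le N\gamma_N$. ∎

### B.3 From Payments to Utilities

**Lemma B.2.** *For all $h,h'\in\mathcal H$,*
$$\mathbb E_F(U_h-U_{h'})_+\le2\|r_h-r_{h'}\|+3\sqrt{\mathrm{OPT}-\mathrm{Rev}(h')}+2\beta\ln(e/\beta).$$

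*Proof.* Put $\rho=\|r_h-r_{h'}\|$, $a=\mathrm{OPT}-\mathrm{Rev}(h')$, and $q(\theta)=\Pr_F[U_h-U_{h'}>\theta]$. The definition of $\beta$ and the Cauchy–Schwarz inequality give
$$\theta q(\theta)\le\beta+a+\rho\sqrt{q(\theta)}\le\beta+a+\frac{\theta q(\theta)}2+\frac{\rho^2}{2\theta}.$$
Since also $q(\theta)\le1$,
$$q(\theta)\le2\min\Big\{1,\frac\beta\theta\Big\}+\min\Big\{1,\frac{2a}\theta\Big\}+\min\Big\{1,\frac{\rho^2}{\theta^2}\Big\}.$$
Integrate over $\theta\in(0,1)$. The first term gives $2\beta\ln(e/\beta)$. The second is at most $\sqrt{2a/\theta}$, and so gives at most $2\sqrt{2a}\le3\sqrt a$. The third gives at most $2\rho$. ∎

### B.4 Proof of Theorem 1.4

Let $Z(h)=\sum_{j\notin I}r_h(x_j)$. The manipulated samples add between 0 and $m$ to each mechanism's total, and ERM has optimization error at most 1. Hence $\mathcal A\subseteq\mathcal N_{m+1}$.

Apply Lemma B.1 with $N-m$ samples and slack $m+1\le2m$, and use $\gamma_{N-m}\le2\gamma_N$. This proves (a), and also shows that
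$$\mathbb E\sup_{h\in\mathcal A}(\mathrm{OPT}-\mathrm{Rev}(h))\le12m\gamma_N.$$
Lemma B.2 and Jensen's inequality now give (b). ∎

## C Missing Proofs From Section 2

### C.1 Proof of Theorem 2.1

Run the truthful and the deviating scenarios on the same true profiles. A deviation gains nothing in the first $T_1$ rounds, where the mechanism is fixed and truthful.

Consider a later round $t$ in which the bidder takes part. Let $h$ and $h'$ be its mechanisms with and without the deviation. Choose $I\subseteq\{1,\dots,N_t\}$ of size $m$ containing all of her rounds among the first $N_t$. Then $h,h'\in\mathcal A(x_{-I})$.

Since $h$ is truthful, her utility in round $t$ after deviating is at most $u_{i,h}(x_t)$. The profile $x_t$ is independent of $h$ and $h'$, so her expected gain in this round is at most $\Delta_{N_t,m}$. Summing over her rounds gives the incentive bound.

Under truthful bidding, each initial round loses at most 1, and round $t>T_1$ loses at most $2\gamma_{N_t}$ in expectation. ∎

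### C.2 Proof of Proposition 2.2

**(1)** Combine Theorem 1.4(b), Lemma A.2, and Fact A.1.

**(2)** Fix $h$, $h'$ and $\theta$. Consider the mechanism that runs $h$ and charges slot $i$ an extra $\theta$ when her report satisfies $U_h-U_{h'}>\theta$, and runs $h'$ otherwise.

The other bidders cannot affect which branch is used, and both branches are truthful and individually rational for them. Slot $i$ obtains interim utility $\max\{U_h-\theta,U_{h'}\}\ge0$ by reporting truthfully. No other report gives her more, because each branch is truthful. So the mechanism is Bayesian incentive-compatible and interim individually rational. Its revenue is $\mathrm{Up}(h,h',\theta)$.

**(3)** As usual, a bid is rounded down to a sample value, a bid below all samples loses, and ties are broken in a fixed order. Condition on the samples and current values of the other slots. They determine a number $a\in[0,1]$, the larger of zero and the highest competing ironed virtual value. This number is independent of slot $i$'s samples and current value.

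Ironed virtual values are the slopes of the concave hull of the empirical revenue curve [8, 20]. So bidder $i$ faces a threshold price $p\ge a$ that maximizes
$$(p-a)\cdot\#\{j:b_j\ge p\}$$
over her slot's samples $b_j$. A price above 1 represents no sale. Her utility is $(v_i-p)_+$.

This is ERM for a one-outcome menu with price $p-a$ and valuation $(v_i-a)_+$. Part (1) bounds the conditional measure by $C\sqrt m\,N^{-1/4}$. Averaging over the conditioning proves the claim, since taking the supremum and the positive part inside this average can only increase it.

**(4)** Under any reserve, only the highest bidder can win. If both $h$ and $h'$ sell, the changes in her utility and in revenue cancel. If exactly one sells, revenue changes by at least $1/D$ and utility changes by at most 1. Thus $|u_{i,h}-u_{i,h'}|\le D|r_h-r_{h'}|$ pointwise, and so
$$\mathbb E_F(U_h-U_{h'})_+\le D\|r_h-r_{h'}\|.$$
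Apply Theorem 1.4(a). ∎

### C.3 Proof of Proposition 2.3

Since $r_h+\sum_iu_{i,h}\le1$, the function $\tilde r_h$ takes values in $[0,1]$. Its mean is $(1+\mathrm{Rev}(h))/2$, which gives the revenue bound. The signs are orthonormal, so
$$4\|\tilde r_h-\tilde r_{h'}\|^2=\|r_h-r_{h'}\|^2+\sum_i\|u_{i,h}-u_{i,h'}\|^2 .$$
Hence $\mathbb E_F(U_h-U_{h'})_+\le2\|\tilde r_h-\tilde r_{h'}\|$. The proof of Theorem 1.4(a) uses only that the objective takes values in $[0,1]$, so it applies to $\tilde r$. ∎

### C.4 Proof of Theorem 2.4

Put $\gamma=\sqrt{k\ln(2k)/N}$. We may assume $\gamma\le1$, since otherwise the claim is trivial.

The bids are independent. Buyer $j$'s bid has distribution $P_j=\alpha F+(1-\alpha)G_j$, where $G_j$ is its distribution when she returns. Averaging over $j$ gives $\bar P=\alpha F+(1-\alpha)\bar G$. Let
$$Z(p)=\sum_jr_p(b_j),\qquad\Gamma=\sup_p\big|Z(p)/N-\mathrm{Rev}_{\bar P}(p)\big|.$$
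By Fact A.1 and Lemma A.2, $\mathbb E\Gamma\le C\gamma$.

The menu $\hat p$ lies in $\mathcal N_3$. So does the menu learned after any one bid is changed. Every $p\in\mathcal N_3$ satisfies
$$\mathrm{OPT}(\bar P)-\mathrm{Rev}_{\bar P}(p)\le3/N+2\Gamma. \tag{3}$$

**Step 1: each buyer has small influence.** Let $p,p'\in\mathcal N_3$ and $g=r_p-r_{p'}$. Put $\mu_j=\mathbb E_{P_j}g$, $\mu=\mathbb E_Fg$, and $\bar\mu=\mathbb E_{\bar P}\,g$. Since $P_j\ge\alpha F$,
$$\mathrm{Var}_{P_j}(g)\ge\alpha\,\mathbb E_F(g-\mu_j)^2\ge\alpha(\mu-\mu_j)^2 .$$
Also $\sum_j(\mu_j-\bar\mu)^2\le\sum_j(\mu_j-\mu)^2$. Therefore
$$\mathbb E_{\bar P}\,g^2=\frac1N\sum_j\mathrm{Var}_{P_j}(g)+\frac1N\sum_j(\mu_j-\bar\mu)^2+\bar\mu^2\le\frac2\alpha\cdot\frac{\sigma^2(p,p')}N+\bar\mu^2 .$$
By (3), $\bar\mu^2\le|\bar\mu|\le3/N+2\Gamma$. Theorem 4.1 does not require identical distributions, so it gives
$$\mathbb E\sup_{p,p'\in\mathcal N_3}\mathbb E_{\bar P}\,(r_p-r_{p'})^2\le C\gamma/\alpha.$$

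Now apply Lemma B.2 under the distribution $\bar P$, where $\beta=0$ by Lemma A.2. Using (3) and then $F\le\bar P/\alpha$, we obtain
$$\mathbb E\sup_{p,p'\in\mathcal N_3}\mathbb E_F(u_p-u_{p'})_+\le C\alpha^{-3/2}\gamma^{1/2}. \tag{4}$$

**Step 2: bids are close to values.** Suppose buyer $j$ switches to truthful bidding. She gains $\mathbb E\|v_j-b_j\|_2^2/(2k)$ in the first phase. In the second phase she loses at most $m_2$ times the bound in (4). Her net gain is at most $\epsilon$ by hypothesis. So $\eta=\frac1N\sum_j\mathbb E\|v_j-b_j\|_\infty$ satisfies
$$\eta^2\le2k\big(Cm_2\alpha^{-3/2}\gamma^{1/2}+\epsilon\big). \tag{5}$$

**Step 3: the menu is good for the true distribution.** Pairing values with bids couples $F$ and $\bar P$ at expected distance $\eta$. Conditioning on the buyer returning couples $F$ and $\bar G$ at expected distance $\eta/(1-\alpha)$. By Lemma A.3,
$$\mathrm{OPT}(\bar P)\ge\mathrm{OPT}(F)-3\sqrt\eta,\qquad(1-\alpha)\,\mathrm{OPT}(\bar G)\le(1-\alpha)\,\mathrm{OPT}(F)+3\sqrt\eta .$$
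Together with (3), these give
$$\begin{aligned}\alpha\,\mathrm{Rev}_F(\hat p)&=\mathrm{Rev}_{\bar P}(\hat p)-(1-\alpha)\,\mathrm{Rev}_{\bar G}(\hat p)\\&\ge\alpha\,\mathrm{OPT}(F)-6\sqrt\eta-3/N-2\Gamma .\end{aligned}$$
Take expectations, divide by $\alpha$, and substitute (5). ∎

## D Lower Bounds

### D.1 Proof of Theorem 4.2(1)

Let $N'=N-m$, so that $N'\ge\max\{500,d\}$. Put
$$y=\sqrt{dN'/8},\qquad w=2\lceil2N'/y\rceil\le14\sqrt{N'/d}.$$
Then $y+w\le N'$. Let $Y_1,Y_2,\dots$ be independent sums of $N'$ uniform signs. Put $q=\Pr[Y_1\ge y]$ and $K=\lceil1/q\rceil$.

**Claim D.1.** *We have $K\le11^d$, and $Y=\max_{a\le K}Y_a$ lies in $[y,y+w]$ with probability at least $1/2$.*

*Proof.* Split the signs of $Y_1$ into $d$ blocks, each of size at least $N'/(2d)$. The sum of a block of size $L$ has second moment $L$ and fourth moment at most $3L^2$. By the Paley–Zygmund inequality and symmetry, it is at least $\sqrt L/2$ with probability at least $3/32$. If this happens in every block, then $Y_1\ge y$. So $q\ge(3/32)^d$ and $K\le11^d$.

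For every $L\ge y$ in the support of $Y_1$,
$$\frac{\Pr[Y_1=L+2]}{\Pr[Y_1=L]}\le\frac{N'-L}{N'+L}\le e^{-2y/N'}.$$
Hence $\Pr[Y_1\ge y+w]\le e^{-4}q$. Since $1\le Kq\le2$, the required probability is at least $1-e^{-1}-2e^{-4}>1/2$. ∎

**The instance.** The context $z$ is uniform on $\{-1,1\}^K$. Independently, the buyer's value is uniform on $\{1/2,1\}$. Let $s=1$ if the value is 1, and $s=-1$ otherwise. Bids range over $[0,1]$.

For $t\in[0,1/4]$, put
$$\kappa(t)=\frac{yt+4wt^2}{N'},\qquad\ell(t)=\frac12-\kappa(t).$$
The function $\ell$ is strictly decreasing and takes values in $[1/4,1/2]$. For $a\le K$, the mechanism $h_{a,t}$ posts a random price:

* price $1$ with probability $1/4+tz_a$;
* price $1/2$ with probability $1/4-tz_a$;
* price $\ell(t)$ with probability $1/2$.

The buyer purchases when her bid is at least the price. On the support of $F$,
$$r_{h_{a,t}}=\frac12+\frac s8+\frac{tz_as-\kappa(t)}2 . \tag{6}$$

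The mechanism $h_{a,0}$ earns $1/2$. This is optimal among all mechanisms, because the context is independent of the value and the best posted price earns $1/2$ [20]. So $\beta=0$ by Proposition 2.2(2).

For fixed $a$ and any fixed profile, revenue is a piecewise quadratic function of $t$ with at most two pieces. Thus $L$ points with thresholds admit $O(KL)$ patterns, and the pseudo-dimension is $O(d)$.

**The manipulation.** The sums of $z_as$ over the honest samples, for $a\le K$, are distributed as $Y_1,\dots,Y_K$. Suppose their maximum $Y$ lies in $[y,y+w]$, and put
$$\hat t=\frac{Y-y}{8w}\in[0,1/8].$$
By (6), the honest revenue maximized over $a$ equals $-2w(t-\hat t)^2$ plus a quantity that does not depend on $t$. Let
$$\tau=\min\Big\{\frac18,\sqrt{\frac m{32w}}\Big\},\qquad t_0=\hat t+\tau\le\frac14 .$$
Consider two choices for the $m$ manipulated bids.

* If all of them are 0, they contribute no revenue. ERM returns some $h=h_{a,\hat t}$.
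* If all of them are $\ell(t_0)$, which is less than $1/2$, they contribute $\frac m2\ell(t)\,\mathbf 1\{t\ge t_0\}$ for every $a$ and all contexts. At $t_0$ this is at least $m/8$, while the honest revenue drops by only $2w\tau^2\le m/16$. ERM returns some $h'=h_{a',t'}$ with $t'\ge t_0$.

On the event $\{s=1,\ z_{a'}=-1\}$, which has $F$-probability $1/4$, the buyer always purchases. There, by (6),
$$U_{h'}-U_h=r_h-r_{h'}=\tfrac12\big(\hat tz_a+t'+\kappa(t')-\kappa(\hat t)\big)\ge\tau/2 .$$
By Claim D.1, $\Delta_{N,m}\ge\tau/16$ and $\Sigma_{N,m}\ge\tau^2/32$. Finally, $w\le14\sqrt{N/d}$ gives $\tau\ge c\min\{1,\sqrt m\,(d/N)^{1/4}\}$. ∎

### D.2 Proof of Theorem 4.2(2)

There are one buyer and three outcomes. The menu $h$ offers outcome 1 for free and outcome 2 at price $1/2$. The menu $h'$ offers only outcome 3, at price $1/2$. Under $F$ we have $v(2)=v(3)=0$ and $v(1)\in[0,1]$, with
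$$\Pr[v(1)>\theta]=\min\{1,b/\theta\}\qquad\text{for }0<\theta<1.$$

Both menus earn zero on the support of $F$. Hence $\mathrm{OPT}=0$, $\gamma_N=1/N$, and
$$\beta=\sup_\theta\theta\Pr[v(1)>\theta]=b.$$
Manipulated bids equal to $(0,1,0)$ make $h$ the unique maximizer, and bids equal to $(0,0,1)$ make $h'$ the unique maximizer. Therefore $\Delta_{N,m}=\mathbb E\,v(1)=b\ln(e/b)$. ∎
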